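\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\wM{{\widetilde M}}
\newcommand\wN{{\widetilde N}}
\newcommand\wR{{\widetilde R}}

\begin{document}
\title[]{The maximal step of nilpotent Lie algebras\\ with complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nilpotent Lie algebra of real dimension $d$ endowed with a complex structure has nilpotency step at most $\frac23(d+\sqrt d\,)+5$. Millionshchikov constructed examples of step $\lfloor 2d/3\rfloor$, so the maximal step is asymptotic to two thirds of the dimension. The proof rests on two estimates for the one-dimensional layers of a naturally graded Lie algebra, which do not require any classification.
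\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\noindent
A complex structure on a real Lie algebra $\frg$ of dimension $2n$ is an endomorphism $J$ with $J^2=-\mathrm{Id}$ whose $i$-eigenspace is a subalgebra of $\frg_\C$. Equivalently, it is a decomposition
$$\frg_\C=\frh\oplus\bar\frh$$
in which $\frh$ is a complex subalgebra. The nilpotent Lie algebras having such a decomposition are known in dimension six by the work of Salamon \cite{S}. In dimension eight, Latorre, Ugarte and Villacampa determined the ascending central series in the strongly non-nilpotent case \cite{LUV}, and later the Lie algebras themselves \cite{LUV2}. In arbitrary dimension one looks instead for restrictions on the central series, and the most basic question is how long these series can be.

Let $s(2n)$ be the largest nilpotency step of a $2n$-dimensional nilpotent Lie algebra with a complex structure. Goze and Remm \cite{GR} proved that filiform Lie algebras have no complex structures; see \cite[Section 3.1]{LUV} for a generalization. Garc\'ia Vergnolle and Remm \cite{GVR} excluded the quasi-filiform ones beyond dimension six. A complex structure of nilpotent type forces the step to be at most $n$, but Millionshchikov \cite{Mi} found non-nilpotent structures on Lie algebras of step $\lfloor 4n/3\rfloor$, and he raised the problem of improving the estimates for $s(2n)$. Together, these results give
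$$\lfloor 4n/3\rfloor\leq s(2n)\leq 2n-3,\qquad n\geq 4.$$
Naturally graded Lie algebras with very small layers are classified in \cite{Mi2}, and complex structures on narrow Lie algebras are studied in \cite{Mi3}. To our knowledge, no better upper bound in arbitrary dimension has been published.

We show that the lower bound has the correct rate of growth.

\begin{theorem}\label{main}
Let $\frg$ be an $s$-step nilpotent Lie algebra of real dimension $2n$ admitting a complex structure. Then
$$s\leq \tfrac23\big(2n+\sqrt{2n}\,\big)+5 .$$
Consequently, $\displaystyle\lim_{n\to\infty}\frac{s(2n)}{2n}=\frac23$.
\end{theorem}

The constant $2/3$ is optimal. We do not determine $s(2n)$ exactly, and we do not know whether the term of order $\sqrt n$ is needed.

\smallskip
The paper is organized as follows. If the step exceeds two thirds of the dimension, then about half of the layers of $\gr\frg$, or more, are one-dimensional. In Section~\ref{sec:thin} we call their degrees \emph{thin} and divide them into \emph{regular} and \emph{irregular} ones, according to whether they are reached by the powers of a single operator $\ad x$. Section~\ref{sec:count} bounds the number of regular thin degrees by a rule of signs. The skew-symmetric arrays used there go back to Vergne's study of filiform algebras~\cite{V}.

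Section~\ref{sec:irr} deals with the irregular degrees. We pass to a generic degeneration, in the spirit of Galligo's theorem on generic initial ideals \cite{Ga}. It has derivations of degree zero, which we adjoin as new generators. This makes the algebra longer while hardly changing its dimension, and allows an induction. In Section~\ref{sec:reg} we sharpen the count of the regular degrees for real Lie algebras. Here we need a theorem of Beukers \cite{B}, which Sanders and Wang \cite{SW} applied in a similar way to symmetries of evolution equations. Complex structures only enter in Section~\ref{sec:proof}, which contains the proof of Theorem~\ref{main} and some consequences.

\section{Thin degrees of a Carnot algebra}\label{sec:thin}

\noindent
In this section we fix the terminology and describe the degenerations that will be used later.

A \emph{Carnot algebra} is a real or complex finite-dimensional graded Lie algebra $L=L_1\oplus\cdots\oplus L_N$ generated by $L_1$, with $N\geq2$ and $L_N\neq 0$. We put $d_k=\dim L_k$, so $d_1\geq2$. For $x\in L_1$ we write $x^iv$ instead of $(\ad x)^iv$.

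We say that $L$ is \emph{reduced} if $d_N=1$ and the center of $L$ is $L_N$. In that case every non-zero homogeneous element of degree less than $N$ has a non-zero bracket with $L_1$. If $d_N=1$, the quotient of $L$ by the largest graded ideal $I$ with $I_N=0$ is reduced, and we call it the \emph{reduced quotient}. A homogeneous element belongs to $I$ exactly when all its iterated brackets of degree $N$ with elements of $L_1$ vanish.

\begin{definition}
A degree $k$ is \emph{thin} if $d_k=1$. It is \emph{regular} if, moreover, $x^{k-1}L_1\neq0$ for some $x\in L_1$. We denote by $R(L)$ the largest regular thin degree, with $R(L)=1$ if there is none. A \emph{link} is a pair $k<k'$ of thin degrees with no thin degree between them, and its \emph{length} is $k'-k$.
\end{definition}

Let $\tau(a,b)$ be the number of thin degrees in $(a,b]$, and let $D(a,b)=\sum_{a<k\leq b}d_k$. For integers $0\leq a\leq b\leq N$ one has
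\begin{equation}\label{Dtau}
D(a,b)\geq 2(b-a)-\tau(a,b).
\end{equation}
For each thin $k$ we fix a generator $e_k$ of $L_k$ and the dual form $\lambda_k$. If $k\leq k'$ are thin, the equality
$$x^{k'-k}e_k=P_{k,k'}(x)\,e_{k'}$$
defines a homogeneous polynomial on $L_1$. Clearly $P_{k,k''}=P_{k,k'}P_{k',k''}$, and the polynomial of a link of length one is a non-zero linear form. Moreover, $k'$ is regular if and only if $k$ is regular and $P_{k,k'}\neq0$. Hence the regular degrees come first among the thin degrees. These notions are not affected by complexification.

\begin{lemma}\label{chain}
Let $L$ be reduced and complex, let $j$ be its first thin degree, and let $z\in L_1$ satisfy $z^{j-1}L_1=0$. If $k\geq j$ is thin and $P_{j,k}(z)\neq0$, then $k\leq 2j-2$.
\end{lemma}

\begin{proof}
Since $d_{j-1}\geq2$, there is $0\neq u\in L_{j-1}$ with $[z,u]=0$. As $L$ is reduced, $[y,u]=e_j$ for some $y\in L_1$. Then $z^{j-1}e_j=[z^{j-1}y,u]=0$, so $k-j\leq j-2$.
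\end{proof}

A complex Carnot algebra is \emph{weighted} if it has a second grading, called weight, for which $L_1=\C z\oplus Y$ with $z$ of weight $0$ and $Y$ of weight $1$. Its reduced quotient is again bigraded. We write $w(k)$ for the weight of a thin degree $k$.

\begin{lemma}\label{weights}
Let $L$ be reduced and weighted, and let $k$ be thin.
\begin{itemize}
\item[(i)] A non-zero bihomogeneous element of degree $\leq k$ has weight $\leq w(k)$, and one of degree $\geq k$ has weight $\geq w(k)$.
\item[(ii)] If $w(k)=1$, then $\dim Y=1$ and $2,\ldots,k$ are thin of weight $1$.
\item[(iii)] If $k'>k$ is thin, then $P_{k,k'}(x_0z+y)$ is the product of a power of $x_0$ and a form of degree $w(k')-w(k)$ in $y\in Y$. If $w(k')=w(k)$, then $P_{k,k'}(z)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
A non-zero bihomogeneous element of degree $\leq k$ is taken to a non-zero multiple of $e_k$ by successive brackets with $z$ and with elements of $Y$. The layers of degree $\geq k$ are obtained from $e_k$ by such brackets. This gives (i) and (iii). If $w(k)=1$, only $z$ can be used on an element of weight $1$. Thus $z^{k-i}$ embeds the weight $1$ part of $L_i$ in $L_k$, and (ii) follows from (i).
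\end{proof}

Let $L$ be a complex Carnot algebra and $0\neq z\in L_1$. Denote by $L^{(\nu)}(z)$ the span of the iterated brackets of elements of $L_1$ in which at most $\nu$ entries are different from $z$. This is an increasing Lie algebra filtration. The associated algebra $\gr_zL$ is a weighted Carnot algebra, generated by $z$ and $Y=L_1/\C z$, and it has the same numbers $d_k$ as $L$. A thin degree $k$ has weight $1$ in $\gr_zL$ if and only if $z^{k-1}L_1\neq0$.

\begin{lemma}\label{eta}
For generic $x\in L_1$ and every $y\in Y$, the algebra $\gr_xL$ has a derivation $\eta_y$ such that $\eta_y(x)=y$ and $\eta_y(Y)=0$.
\end{lemma}

\begin{proof}
Take $x$ such that all the spaces $L_k^{(\nu)}(x)$ have maximal dimension, and identify $Y$ with a complement of $\C x$. The formulas define a derivation $\eta_y$ of the free Lie algebra on $\C x\oplus Y$. For an element $f$ of this free algebra, let $f(t)\in L$ be its value after replacing $x$ by $x+ty$. Then $f'(0)=(\eta_yf)(0)$.

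Suppose that $f$ has degree $k$ and weight $\nu$, and that it vanishes in $\gr_xL$. Then $f(0)=g(0)$ for some $g$ of degree $k$ whose components have weight at most $\nu-1$. The vector $(f-g)(t)/t$ belongs to $L_k^{(\nu)}(x+ty)$. These spaces have constant dimension near $t=0$, so they vary continuously, and $(\eta_yf-\eta_yg)(0)\in L^{(\nu)}(x)$. Since $(\eta_yg)(0)\in L^{(\nu)}(x)$, the element $\eta_yf$, of weight $\nu+1$, vanishes in $\gr_xL$.
\end{proof}

\section{A rule of signs}\label{sec:count}

\noindent
Here we obtain a first bound for the number of regular thin degrees.

An \emph{array} of size $r$ is a family of complex numbers $F(a,b)$, with $a,b\geq1$ and $a+b\leq r$, such that
$$F(a,b)=-F(b,a),\qquad F(a,b)=F(a+1,b)+F(a,b+1)\quad\text{for } a+b<r .$$
It is determined by the numbers $m_b=F(1,b)$, $1\leq b\leq r-1$.

\begin{lemma}\label{signs}
Let $F$ be a non-zero array of size $r$, and let $\ell$ be the least index with $m_\ell\neq0$. If $(\ell,r-1]$ contains $T$ disjoint non-empty intervals of integers on each of which the $m_b$ add up to zero, then $T\leq(r-1-\ell)/2$.
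\end{lemma}

\begin{proof}
After rescaling and taking real parts we may assume that $F$ is real. Put
$$\Phi(u,v)=\sum_{a+b=r}F(a,b)\frac{u^{a-1}v^{b-1}}{(a-1)!\,(b-1)!},\qquad f(t)=\Phi\big(t-\tfrac12,t+\tfrac12\big).$$
Applying $(\partial_u+\partial_v)^i$ to $\Phi$ gives the same sum with $r-i$ in place of $r$. Hence $f^{(i)}(\frac12)=m_{r-1-i}/(r-2-i)!$, and $f$ has degree $g=r-1-\ell$. Since $\Phi$ is homogeneous and skew-symmetric, $f$ is even or odd. So the sequence $f,f',\ldots,f^{(g)}$ has at most $g/2$ sign changes at $t=0$. By the Budan--Fourier theorem, the same bound holds at $t=\frac12-\epsilon$ for small $\epsilon>0$.

Each of the $T$ intervals contains an index $b$ such that $m_b=0$ or $m_{b-1}m_b<0$. In both cases $f^{(r-1-b)}$ and $f^{(r-b)}$ have opposite signs at $\frac12-\epsilon$. Thus $T\leq g/2$.
\end{proof}

Let now $L$ be a real or complex Carnot algebra and $r$ a regular thin degree. Let $Q$ be a homogeneous polynomial on $L_1$ that is irreducible over the ground field. A link $k<k'\leq r$ is a \emph{$Q$-link} if $Q$ divides $P_{k,k'}$. We assume that the number $\Delta$ of $Q$-links is positive, and that the first one starts at $\beta$.

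Choose generic $x,y$ in the complexification of $L_1$. For $c\in\C$ put
$$x_c=x+cy,\qquad y_a=x_c^{a-1}y .$$
For thin $k\leq r$ write $y_k=p_k(c)e_k$, so that $p_{k'}(c)=p_k(c)P_{k,k'}(x_c)$. By genericity, $p_k\neq0$, the polynomial $c\mapsto Q(x_c)$ has $\deg Q$ simple roots, and no irreducible factor of a $P_{k,k'}$ other than $Q$ vanishes at these roots. The rational functions
$$F_c(a,b)=\frac{\lambda_r\big(x_c^{r-a-b}[y_a,y_b]\big)}{p_r(c)}$$
satisfy the relations of an array, because $\ad x_c$ is a derivation. We define $F(a,b)$ as the sum of the residues of $F_c(a,b)$ at the roots of $Q(x_c)$, and call $F$ the \emph{array of $Q$}.

If $k$ is thin and $v$ has degree $k$, then
\begin{equation}\label{factor}
\lambda_r(x_c^{r-k}v)/p_r(c)=\lambda_k(v)/p_k(c).
\end{equation}
Since $\frac{d}{dc}y_k=\sum_{b<k}x_c^{k-1-b}[y,y_b]$, this yields $\sum_{b<k}F_c(1,b)=p_k'/p_k$. Therefore, for every link $k<k'\leq r$,
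\begin{equation}\label{sums}
m_k+\cdots+m_{k'-1}=\deg Q\cdot\operatorname{ord}_QP_{k,k'} .
\end{equation}

\begin{proposition}\label{count}
Let $\ell$ be the least index with $m_\ell\neq0$ in the array of $Q$. Then
$$\tau(\ell,r)\leq \frac{r-\ell+1}{2}+\Delta,$$
and the same inequality holds with $\min(\ell,\beta)$ in place of $\ell$.
\end{proposition}

\begin{proof}
By \eqref{sums}, $\ell$ exists and is smaller than the end of the first $Q$-link. At least $\tau(\ell,r)-1-\Delta$ links lie in $(\ell,r]$ and are not $Q$-links. They give disjoint intervals with zero sum, so Lemma~\ref{signs} applies. If $\ell>\beta$, there is no thin degree in $(\beta,\ell]$, which proves the last assertion.
\end{proof}

\section{The irregular degrees}\label{sec:irr}

\noindent
The purpose of this section is to show that the layers after the last regular degree have average dimension essentially at least $3/2$.

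\begin{proposition}\label{irr}
Let $L$ be a complex Carnot algebra with $d_N=1$, and let $R=R(L)$. Then
$$D(R,N)\geq\tfrac32(N-R)-\tfrac12 .$$
\end{proposition}

\begin{proof}
There is nothing to prove if $N$ is regular, so we suppose that it is not. Let $\mu(L)$ be the least codimension of $\sum_{i\geq0}x^iL_1$ in $L$, for $x\in L_1$. Let $\rho(L)$ be the largest $\rho$ such that $N-\rho+1,\ldots,N$ are all thin. These degrees are irregular, so $\mu(L)\geq\rho(L)$. We argue by induction on $\mu(L)-\rho(L)$.

\smallskip\noindent
$\bullet$ \textsc{A longer algebra.}
Take $x$ generic and let $G=\gr_xL$. The thin degrees of weight $1$ in $G$ are the regular degrees of $L$, and the part of $G$ of weight $\geq2$ has dimension $\mu(L)$. Since $P_{k,k+1}(x)\neq0$ for links of length one, the last $\rho(L)$ degrees all have the same weight $\nu\geq2$.

Choose $E\subset Y$ of least dimension $\kappa$ such that the subalgebra generated by $x$ and $E$ contains $G_N$. Let $M$ be the reduced quotient of this subalgebra. By minimality, $E$ embeds in $M$. The derivations $\eta_y$, $y\in E$, preserve the subalgebra, and by the Leibniz rule they preserve its largest graded ideal that vanishes in degree $N$. So they act on $M$, and in particular $x\neq0$ in $M$. They commute and form a space $E^\sharp\cong E$. The thin degrees of $L$ remain thin in $M$, with the weights that they have in $G$.

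Consider the semidirect product
$$\wM=E^\sharp\ltimes M,$$
where $E^\sharp$ has degree $0$ and weight $1$. We regrade $\wM$, giving to an element of degree $k$ and weight $w$ the \emph{new degree} $k+w$. Since $[\eta_y,x]=y$, we obtain a weighted Carnot algebra with first layer $\C x\oplus E^\sharp$. By Lemma~\ref{weights}~(i), if $k$ is thin in $M$, then $k+w(k)$ is thin in $\wM$, and the top degree is $\wN=N+\nu$. No non-zero element of $E^\sharp$ is central, so $\wM$ is reduced.

We have $\mu(\wM)\leq\mu(L)$, because $\sum_ix^i\wM_1$ is the part of weight $\leq1$. Next, put $j=N-\rho(L)+1$. The new degrees $j+\nu,\ldots,\wN$ are thin. By Lemma~\ref{weights}~(i), the elements of new degree $j+\nu-1$ have degree $j-1$ and weight $\nu$, and they are killed by $E^\sharp$. Hence $\ad x$ is injective on them, and $j+\nu-1$ is thin too. Thus $\rho(\wM)>\rho(L)$.

Let $\wR=R(\wM)$, and let $\varepsilon=0$ if $\wR=\wN$ and $\varepsilon=1$ otherwise. Either trivially or by induction,
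\begin{equation}\label{ind}
D_\wM(\wR,\wN)\geq\tfrac32(\wN-\wR)-\tfrac\varepsilon2 .
\end{equation}

\smallskip\noindent
$\bullet$ \textsc{The number of jumps.}
Let $k_1<k_2<\cdots$ be the thin degrees of $\wM$, let $w_1\leq w_2\leq\cdots$ be their weights, and put $w_0=0$. A link of $\wM$ is a \emph{jump} if the weight increases along it. We claim that the number $S$ of jumps satisfies
\begin{equation}\label{jumps}
S\leq\nu-\kappa .
\end{equation}
Let $\kappa'=\max_{i\geq1}(w_i-w_{i-1})$. The vector $e_{k_1}$ is an iterated bracket of copies of $x$ and at most $\kappa'$ elements of $E^\sharp$. Each later $e_{k_i}$ is obtained from $e_{k_{i-1}}$ by brackets with copies of $x$ and at most $\kappa'$ elements of $E^\sharp$. If $\kappa'<\kappa$, a generic $\kappa'$-dimensional subspace of $E^\sharp$ would serve for all $i$ at once. Then $x$ and the corresponding subspace of $E$ would generate a subalgebra containing $M_N$, against the choice of $E$. So $\kappa'\geq\kappa$. The differences $w_i-w_{i-1}$ add up to $\nu$, and $S+1$ of them are positive. This gives \eqref{jumps}.

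\smallskip\noindent
$\bullet$ \textsc{The regular part of $\wM$.}
Let $\alpha$ be the largest thin degree of weight $1$ in $M$, with $\alpha=1$ if there is none. We claim that
\begin{equation}\label{regpart}
\tau_\wM(1,\wR)+\tfrac\varepsilon2\leq\tfrac12(\wR+\alpha+1)+S .
\end{equation}
This is clear if $\wR=1$, so let $\wR\geq2$. Let $\beta$ be the last thin degree of $\wM$ of weight $w_1$. By Lemma~\ref{weights}~(iii), $P_{k_1,\beta}(x)\neq0$, and so $\beta\leq\wR$. We first check that
\begin{equation}\label{start}
\tau_\wM(1,\ell)\leq\tfrac12(\ell+\alpha)\qquad\text{for }1\leq\ell\leq\beta .
\end{equation}
If $w_1\geq2$, then $x^{k_1-1}\wM_1=0$, and Lemma~\ref{chain} gives $\beta\leq2k_1-2$. Hence $\tau_\wM(1,\ell)\leq\ell/2$. If $w_1=1$, then $\kappa=1$ by Lemma~\ref{weights}~(ii), so $2\leq\alpha<N$. By the maximality of $\alpha$, the layer $M_{\alpha+1}$ contains a non-zero element of weight $2$. Its new degree is $\alpha+3$, whence $\beta\leq\alpha+2$ by Lemma~\ref{weights}~(i). Then $\tau_\wM(1,\ell)\leq\ell-1\leq(\ell+\alpha)/2$, and \eqref{start} is proved.

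If $\varepsilon=1$, the link starting at $\wR$ has zero polynomial, so it is a jump. Hence at most $S-\varepsilon$ jumps lie in $[1,\wR]$. If $\beta=\wR$, then \eqref{regpart} follows from \eqref{start}. Otherwise, the polynomial of the link starting at $\beta$ has an irreducible factor $Q$ that only depends on the coordinates of $E^\sharp$. Every $Q$-link is a jump, by Lemma~\ref{weights}~(iii). Proposition~\ref{count}, with $r=\wR$, gives $\ell\leq\beta$ such that
$$\tau_\wM(\ell,\wR)\leq\tfrac12(\wR-\ell+1)+S-\varepsilon .$$
Adding \eqref{start} we obtain \eqref{regpart}.

\smallskip\noindent
$\bullet$ \textsc{Conclusion.}
From \eqref{Dtau}, \eqref{ind} and \eqref{regpart} we get
$D_\wM(1,\wN)\geq\frac32\wN-\frac\alpha2-\frac52-S$.
Now $D_M(1,N)=D_\wM(1,\wN)-\kappa$. Using \eqref{jumps} and $\nu\geq2$,
$$D_M(1,N)\geq\tfrac32(N+\nu)-\tfrac\alpha2-\tfrac52-\nu\geq\tfrac32N-\tfrac\alpha2-\tfrac32 .$$
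The degrees in $(1,\alpha]$ are thin in $M$ by Lemma~\ref{weights}~(ii), so $D_M(\alpha,N)\geq\frac32(N-\alpha)-\frac12$. Finally, $R\leq\alpha$, and $L$ has no thin degree in $(R,\alpha]$, since it would have weight $1$. Therefore
$$D_L(R,N)\geq2(\alpha-R)+D_M(\alpha,N)\geq\tfrac32(N-R)-\tfrac12 .\qedhere$$
\end{proof}

\section{The regular degrees}\label{sec:reg}

\noindent
The term $\Delta$ in Proposition~\ref{count} can be proportional to $r$. In this section we replace it by $O(\sqrt r)$ when $Q$ is not linear. Consider the polynomials
$$C_\delta(\xi)=\xi^\delta+(1-\xi)^\delta-1,\qquad \delta\geq2,$$
of degree $\delta$ or $\delta-1$. We need the following result; see also \cite{SW} and \cite[Section 4]{CSS}.

\begin{theorem}[Beukers {\cite[Theorem 4.1]{B}}]\label{beukers}
Let $2\leq\delta<\delta'$. A common complex zero of $(1+\theta)^\delta-\theta^\delta-1$ and $(1+\theta)^{\delta'}-\theta^{\delta'}-1$ is $0$, $-1$ or a primitive cube root of unity.
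\end{theorem}

Put $\omega=e^{i\pi/3}$. The substitution $\xi=1/(1+\theta)$ shows that the common zeros of $C_\delta$ and $C_{\delta'}$ lie in $\{0,1,\omega,\bar\omega\}$. The zeros $0$ and $1$ are simple, and $C_\delta''$ does not vanish at $\omega$ or $\bar\omega$. Hence
\begin{equation}\label{gcd}
\gcd(C_\delta,C_{\delta'})\quad\text{divides}\quad \Gamma=\xi(1-\xi)(\xi^2-\xi+1)^2 .
\end{equation}

\begin{proposition}\label{reg}
Let $L$ be a reduced real Carnot algebra with first thin degree $k_1$, and let $r$ be a regular thin degree. Let $\beta\leq r$ be the largest thin degree such that $P_{k_1,\beta}$ is a product, possibly empty, of a constant and real linear forms. Then
$$\tau(\beta/2,r)\leq \frac r2+\sqrt r+7 .$$
\end{proposition}

\begin{proof}
We may assume $\beta<r$. The polynomial of the link starting at $\beta$ has an irreducible real factor $Q$ with $\deg Q\geq2$, and this link is the first $Q$-link. We use the array $F$ of $Q$ and the notation of Section~\ref{sec:count}. Every $Q$-link has length at least $2$.

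Let $t\geq1$ be the largest integer such that all degrees in $(1,t]$ are thin. Then $t\leq\beta$. We will prove the two estimates
\begin{equation}\label{two}
\tau(\beta/2,r)\leq \frac r2+\frac rt+1,\qquad\quad \tau(\beta/2,r)\leq\frac r2+t+7 .
\end{equation}
The proposition follows from the first if $t\geq\sqrt r$, and from the second otherwise.

Both depend on the following construction. Let $j$ be thin, with $3\leq j\leq r$ and $d_{j-1}\geq2$. As $L$ is reduced, $L_{j-1}$ embeds in $L_1^*\otimes L_j$. Since $x,y$ are generic, there are complex vectors $u_0,u_1$ of degree $j-1$ with $[x,u_0]=[y,u_1]=0$ and $[y,u_0]=[x,u_1]=e_j$. Then $u_c=u_0-cu_1$ satisfies
\begin{equation}\label{uc}
[x_c,u_c]=0,\qquad [y_a,u_c]=x_c^{a-1}e_j\quad\text{for all }a\geq1 .
\end{equation}

\smallskip\noindent
$\bullet$ \textsc{The first estimate.}
Suppose that two $Q$-links end at $j$ and $j'$, with $0<j'-j<t$. Then $a=j'-j+1$ lies in $[2,t]$, and \eqref{uc} reads
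$$p_a(c)\,[e_a,u_c]=P_{j,j'}(x_c)\,e_{j'} .$$
Here $p_a(c)=p_2P_{2,a}(x_c)$, where $p_2$ is a non-zero constant and $P_{2,a}$ is a product of real linear forms. So $p_a$ does not vanish at the roots of $Q(x_c)$. It follows that $[e_a,u_c]$, a non-zero polynomial of degree at most $1$ in $c$, vanishes at two or more points. This is absurd.

Thus the ends of the $Q$-links are at least $t$ apart. They also exceed $t$, so $\Delta\leq r/t$. With $\ell'=\min(\ell,\beta)$, Proposition~\ref{count} gives
$$\tau(\beta/2,r)\leq\tau(\ell'/2,r)\leq\frac{\ell'+1}2+\frac{r-\ell'+1}2+\frac rt,$$
as required.

\smallskip\noindent
$\bullet$ \textsc{A recurrence for the array.}
Define a linear form $\varphi$ on the polynomials of degree $\leq r-2$ by $\varphi(\xi^{b-1})=m_b$. The relations of an array give
$$F(a,b)=\varphi\big((1-\xi)^{a-1}\xi^{b-1}\big),\qquad \varphi\big(f(1-\xi)\big)=-\varphi\big(f(\xi)\big).$$
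Let $j$ be as in \eqref{uc} and $\delta=j-1$. The derivation $\Theta=-p_j(c)\ad u_c$ commutes with $\ad x_c$, and $\Theta y_a=y_{a+\delta}$. Let $k$ be thin with $k+\delta\leq r$. The linear forms $v\mapsto\lambda_r(x_c^{r-k}v)$ and $v\mapsto\lambda_r(x_c^{r-k-\delta}\Theta v)$ agree on $y_k$. Hence they agree on the line $L_k$ for all but finitely many $c$. Evaluating them at $x_c^{k-a-b}[y_a,y_b]$ and taking residues, we get
\begin{equation}\label{shift}
F(a,b)=F(a+\delta,b)+F(a,b+\delta)\qquad\text{for }a+b\leq k .
\end{equation}
Equivalently,
\begin{equation}\label{rec}
\varphi(C_\delta f)=0\qquad\text{whenever }\deg f\leq k-2 .
\end{equation}

\smallskip\noindent
$\bullet$ \textsc{The second estimate.}
From now on $j$ is the first thin degree after $t$, and $\delta=j-1$. Note that $\delta\geq2$ and $d_\delta\geq2$. If $r\leq2\delta$, then $\tau(0,r)\leq t-1+r-\delta<r/2+t$, and we are done.

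Assume $r>2\delta$. Let $k\geq j$ be the largest thin degree not exceeding $r-\delta$, and put
$$\gamma=r-\delta-k,\qquad r'=k+\delta-1=r-\gamma-1 .$$
The interval $(k,k+\gamma]$ contains no thin degree. There are three cases.

\smallskip\noindent
\emph{Case 1: the first $Q$-link ends after $r'$.}
Then $k\leq\beta$ and $\tau(\beta,r)\leq\gamma+1$. If $k\leq\beta/2$, we have $\tau(\beta/2,r)\leq\delta<r/2$. Otherwise, the number $W$ of non-thin degrees in $(\beta/2,r]$ satisfies both $W\geq\gamma$ and $W\geq r-\beta-\gamma-1$. Hence
$$\tau(\beta/2,r)\leq r-\frac{\beta-1}2-\frac{r-\beta-1}2=\frac r2+1 .$$

\smallskip
In the remaining cases the first $Q$-link ends at or before $r'$. By \eqref{sums}, $\varphi$ is then non-zero on the polynomials of degree $\leq r'-2$. Dividing by $C_\delta$ and using \eqref{rec}, we see that it is non-zero on those of degree $\leq\delta-1$. That is, $\ell\leq\delta$.

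\smallskip\noindent
\emph{Case 2: the first $Q$-link ends at or before $r'$, and all degrees in $[j,k]$ are thin.}
Let $[j,j+\pi]$ be the longest interval of thin degrees in $[j,r]$ that starts at $j$. By \eqref{sums}, $m_b=0$ for $j\leq b<j+\pi$, so $F(b,j)=0$ for $b\leq\pi$. Now \eqref{shift} gives
$$m_b=-F(b,j)+m_{b+\delta}=0\qquad\text{for }b\leq\min(\pi,k-1).$$
As $\ell\leq\delta\leq k-1$, we conclude that $\pi<\ell\leq\delta$. By Proposition~\ref{count},
$$2\tau(\delta,r)\leq r-\pi+2\Delta .$$
On the other hand, every $Q$-link contains a non-thin degree. At least $\Delta-1$ of these links lie in $(\delta,r]$. Every thin degree after $j+\pi$ exceeds $r-\delta$, so at least $\Delta-2$ of them lie in $(r-\delta,r]$. This gives
$$\tau(\delta,r)\leq r-\delta-(\Delta-1),\qquad \tau(\delta,r)\leq\pi+1+\delta-(\Delta-2).$$
The sum of the three inequalities is $4\tau(\delta,r)\leq2r+4$. Therefore $\tau(0,r)\leq r/2+t$.

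\smallskip\noindent
\emph{Case 3: the first $Q$-link ends at or before $r'$, and some degree in $[j,k]$ is not thin.}
There is a thin $j'$ with $j<j'\leq k$ and $d_{j'-1}\geq2$. Put $\delta'=j'-1$. Since $j+\delta'\leq r$, we can apply \eqref{rec} to $j'$ and the thin degree $j$. It gives $\varphi(C_{\delta'}g)=0$ for $\deg g\leq\delta-1$.

By \eqref{gcd}, a multiple of $\Gamma$ of degree $\leq r'-2$ can be written as $C_\delta f+C_{\delta'}g$ with $\deg g<\deg C_\delta$. Then
$$\deg f\leq\max(r'-2-\deg C_\delta,\ \delta'-1)\leq k-2 .$$
So $\varphi$ vanishes on all such multiples, and in degrees $\leq r'-2$ it comes from a linear form on $\C[\xi]/(\Gamma)$. We can choose this form to be odd under $\xi\mapsto1-\xi$. It is then a combination of $f(1)-f(0)$, $f(\omega)-f(\bar\omega)$ and $f'(\omega)+f'(\bar\omega)$. Consequently,
$$m_b=\sigma+A\,\epsilon_b+A'(b-1)\cos\frac{(b-2)\pi}3\qquad\text{for }2\leq b\leq r'-1,$$
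where $\epsilon_b=0,1,1,0,-1,-1$ for $b\equiv1,2,3,4,5,0\pmod 6$. The constants $\sigma,A,A'$ are not all zero.

A link of length one starting at $b$ requires $m_b=0$. A link of length two starting at $b$ requires
\begin{equation}\label{length2}
m_b=m_{b+1}\geq0 .
\end{equation}
Indeed, $y_2=[x,y]$ does not depend on $c$, so by \eqref{factor} the function $F_c(2,b)$ is a constant divided by $P_{b,b+2}(x_c)$. If $Q$ does not divide $P_{b,b+2}$, it has no pole at the roots of $Q(x_c)$. If it does, then $P_{b,b+2}$ is a constant multiple of $Q$, and the two residues cancel. Thus $m_b-m_{b+1}=F(2,b)=0$, and the sign follows from \eqref{sums}.

We claim that every sequence of successive links in $[1,r']$ satisfies
\begin{equation}\label{lengths}
\sum(\text{length}-2)\geq-6 .
\end{equation}
If $A'\neq0$, then $m_b$ is a non-constant affine function of $b$ on each residue class modulo $6$. So there are at most six links of length one. If $A'=A=0$, there are none.

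Suppose $A'=0$ and $A\neq0$. By \eqref{length2}, links of length two start in the classes $2$ or $5$. If $\sigma=0$, only one of these classes can occur, because $A$ and $-A$ are not both non-negative. Up to translating the classes by $3$, we are therefore in one of the following situations:
\begin{center}
\begin{tabular}{c|c|c|c}
 & length one starts at & length two starts at & non-zero values of $\psi$\\ \hline
$\sigma\neq0$ & $2,\ 3$ & $2,\ 5$ & $\psi(2)=1,\ \psi(4)=-1$\\
$\sigma=0$ & $1,\ 4$ & $2$ & $\psi(1)=1,\ \psi(5)=-1$
\end{tabular}
\end{center}
The last column defines a function $\psi$ on the classes modulo $6$. Every link $b<b'$ in $[1,r']$ satisfies $b'-b-2\geq\psi(b')-\psi(b)$. For lengths one and two this is read from the table. For length three it holds because $|\psi(b+3)-\psi(b)|\leq1$, and for longer links it is trivial. Summing, we get \eqref{lengths}.

It follows that $\tau(u,v)\leq(v-u+7)/2$ for integers $0\leq u\leq v\leq r'$. If $\gamma<\delta$, then
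$$\tau(k+\gamma,r)\leq\tau(k+\gamma,r')+\gamma+1\leq\frac{\delta+\gamma}2+4 .$$
If $\gamma\geq\delta$, the same bound holds because $\tau(k+\gamma,r)\leq\delta$. Hence
$$\tau(0,r)=\tau(0,k)+\tau(k+\gamma,r)\leq\frac{k+7}2+\frac{\delta+\gamma}2+4=\frac r2+\frac{15}2 .$$
This finishes the last case and the proof of \eqref{two}.
\end{proof}

\section{The nilpotency step in the presence of a complex structure}\label{sec:proof}

\noindent
We now combine the previous estimates. The directness of the sum $\frh+\bar\frh$ plays no role, so we prove a more general statement.

\begin{theorem}\label{general}
Let $\frg$ be a real $s$-step nilpotent Lie algebra, and let $\frh\subset\frg_\C$ be a complex subalgebra of dimension $n$ such that $\frh+\bar\frh=\frg_\C$. Then
$$3s\leq4n+2\sqrt s+15 .$$
\end{theorem}

\subsection{Proof of the bound}
The next lemma is the only place where we need the brackets of $\frh$ in higher degrees.

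\begin{lemma}\label{sub}
Let $M$ be a complex Carnot algebra whose top degree $q$ is thin. Let $H\subset M$ be a graded subalgebra with $H_q=0$ and $H_p=M_p$ for some $2\leq p<q$. If $z\in H_1$, and $\alpha$ is a thin degree with $z^{\alpha-1}M_1\neq0$, then $\alpha\leq2p-2$.
\end{lemma}

\begin{proof}
Let $G$ be the reduced quotient of $\gr_zM$. The filtration induced on $H$ gives a graded subalgebra $H'\subset G$ that contains $z$ and $G_p$, with $H'_q=0$. The degree $\alpha$ has weight $1$. By Lemma~\ref{weights}~(ii), $G$ is generated by $z$ and one element $y$ of weight $1$. Moreover, the elements $y_a=z^{a-1}y$ satisfy $[y_a,y_b]=0$ for $a+b\leq\alpha$. Let $B$ be the subalgebra generated by the $y_a$ with $a\geq p$. It is stable under $\ad z$ and contained in $H'$.

Suppose that $\alpha\geq2p-1$. We prove that $[y_a,y_b]\in B$ by induction on $m=a+b$. This is clear for $m\leq\alpha$. For $m>\alpha$, the identity
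$$[z,[y_a,y_b]]=[y_{a+1},y_b]+[y_a,y_{b+1}]$$
and the induction hypothesis show that all brackets with sum of indices $m$ agree up to sign modulo $B$. One of them is $[y_p,y_{m-p}]$, which lies in $B$ since $m\geq2p$.

Thus $B$ is normalized by $z$ and $y$, so it is an ideal. In $G/B$ the $y_a$ commute, and together with $z$ they span the whole algebra. They vanish for $a\geq p$, so $G_q\subset B\subset H'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\frg=\frg^1\supset\frg^2\supset\cdots$ be the descending central series and $L=\bigoplus_k\frg^k/\frg^{k+1}$. The induced filtration of $\frh$ gives a graded subalgebra $H\subset L_\C$. Put $h_j=\dim H_j$ and $d_j=\dim L_j$. The images of $\frh$ and $\bar\frh$ span $(\frg/\frg^{k+1})_\C$. Hence $H_1+\bar H_1=(L_1)_\C$, and $2\sum_{j\leq k}h_j\geq\sum_{j\leq k}d_j$ for every $k$. Therefore
\begin{equation}\label{cut}
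n\geq\sum_{j\leq k}(d_j-h_j)+\sum_{j>k}h_j\qquad\text{for } 0\leq k\leq s .
\end{equation}

If no $h_j$ with $j\leq s$ vanishes, then $n\geq s$ and we are done. Otherwise, let $q\leq s$ be the largest degree with $h_q=0$. If $h_j<d_j$ for all $j\leq q$, then \eqref{cut} with $k=q$ again gives $n\geq s$. So let $p<q$ be the least degree with $h_p=d_p$. We have $p\geq2$, since $L_1$ generates $L$. For $k<p$, adding \eqref{cut} at $k$ and at $q$ yields
\begin{equation}\label{twocuts}
2n\geq2k+D_L(k,q)+2(s-q).
\end{equation}

Divide $L$ by its layers of degree greater than $q$ and by a real hyperplane of $L_q$, and let $M$ be the reduced quotient of the result. We still write $H$ for the image of $H$ in $M_\C$. It contains $M_p$, it vanishes in degree $q$, and $H_1+\bar H_1=(M_1)_\C$. From now on, thin degrees refer to $M$. Put $R=R(M)$ and $k=\min(p-1,R)$. We claim that
\begin{equation}\label{claim}
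\tau(k,R)\leq\frac R2+\sqrt R+7 .
\end{equation}
We may assume $k=p-1<R$. Let $k_1$ and $\beta$ be as in Proposition~\ref{reg}, with $r=R$. No non-zero real linear form vanishes on $H_1$, so there is $0\neq z\in H_1$ with $P_{k_1,\beta}(z)\neq0$.

If $z^{k_1-1}M_1\neq0$, then $z^{\beta-1}M_1\neq0$, and Lemma~\ref{sub} gives $\beta/2\leq k$. If $z^{k_1-1}M_1=0$, then Lemma~\ref{chain} gives $\beta/2<k_1$. In both cases $\tau(k,R)\leq\tau(\beta/2,R)$, and \eqref{claim} follows from Proposition~\ref{reg}.

Finally, we use \eqref{Dtau} and \eqref{claim} on $(k,R]$, and Proposition~\ref{irr} on $(R,q]$. Since $D_L\geq D_M$, inequality \eqref{twocuts} gives
$$2n\geq\big(\tfrac32R-\sqrt R-7\big)+\big(\tfrac32(q-R)-\tfrac12\big)+2(s-q)\geq\tfrac32s-\sqrt s-\tfrac{15}2 .\qedhere$$
\end{proof}

For a complex structure, $\dim\frg=2n$ and $s\leq2n$. So Theorem~\ref{general} implies the inequality in Theorem~\ref{main}. The value of the limit then follows from the lower bound in \cite{Mi}. We recall a family that suffices for this purpose.

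\begin{example}[Millionshchikov \cite{Mi}]\label{ex}
Consider the Lie algebra with basis $U_k,V_k$ for $k$ odd and $W_k$ for $k$ even, $1\leq k\leq4m$, whose non-zero brackets are
$$[U_i,V_j]=W_{i+j},\qquad[V_i,W_j]=U_{i+j},\qquad[W_i,U_j]=V_{i+j}\qquad(i+j\leq4m).$$
It is a subquotient of $\mathfrak{so}(3)\otimes\R[t]$, of dimension $6m$ and step $4m$. The vectors $U_k-\sqrt{-1}\,V_k$ commute with each other and span a space that is normalized by the commuting vectors $W_j$. Together with the vectors $W_{4j-2}-\sqrt{-1}\,W_{4j}$, they span a subalgebra complementary to its conjugate. Taking products with $\R^2$ and $\R^4$, we get $s(2n)\geq4\lfloor n/3\rfloor$.
\end{example}

\subsection{Some consequences}
The ascending type of an $s$-step nilpotent Lie algebra is the sequence $(m_1,\ldots,m_s)$ of dimensions of the terms of its ascending central series \cite{LUV}. The obstructions of \cite{GR,GVR} concern the cases $m_s-s=1$ and $m_s-s=2$. Theorem~\ref{main} extends them to a range that is asymptotically the largest possible.

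\begin{corollary}
A nilpotent Lie algebra of ascending type $(m_1,\ldots,m_s)$ with
$$m_s-s<\tfrac13m_s-\tfrac23\sqrt{m_s}-5$$
admits no complex structure. The coefficient $\frac13$ cannot be increased.
\end{corollary}

A lattice in a simply connected nilpotent Lie group has the same nilpotency step as the group. Since the algebras of Example~\ref{ex} have rational structure constants, we obtain the following geometric form of the result.

\begin{corollary}
The largest nilpotency class of the fundamental group of a compact nilmanifold of complex dimension $n$ with an invariant complex structure is $\frac43n+O(\sqrt n)$.
\end{corollary}

Lastly, consider a left-invariant generalized complex structure of type $k$ on a Lie group of dimension $2n$ \cite{Gu}. Its $i$-eigenspace projects onto a subalgebra $\frh\subset\frg_\C$ of dimension $2n-k$ with $\frh+\bar\frh=\frg_\C$. Hence Theorem~\ref{general} also bounds the type.

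\begin{corollary}
If an $s$-step nilpotent Lie algebra of dimension $2n$ has a generalized complex structure of type $k$, then $k\leq2n-\frac34s+\frac12\sqrt s+\frac{15}4$.
\end{corollary}

\end{document}
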